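\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\Eodd}{\mathcal{E}_{\mathrm{odd}}}
\newcommand{\FCY}{\mathcal{FCY}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\VCY}{\mathcal{VCY}}
\newcommand{\bfK}{\mathbf{K}}
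\newcommand{\bfL}{\mathbf{L}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{A Transfer Proof of the Induction Theorems\\ for Isomorphism Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartels and L\"uck showed that the Farrell-Jones Conjecture for algebraic
$K$-theory needs only those virtually cyclic subgroups which are finite
hyperelementary, or become so after dividing out an infinite cyclic normal
subgroup. We give a short proof. At each prime, the transfer for one finite
set exhibits the relevant assembly map as a retract of an isomorphism. No Mackey
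functors, spectral sequences or controlled algebra occur, and the induction
theorems of Swan and Brauer are not assumed. We also treat the companion
results for $L$-theory and topological $K$-theory.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Our aim is to prove the induction theorem for algebraic $K$-theory of Bartels
and L\"uck \cite[Theorem~0.1]{BL07} in the way one proves that the $p$-local
homology of a finite group is a retract of that of a Sylow subgroup.

Let $p$ be a prime. We write $\calh_p$ for the class of
\emph{$p$-hyperelementary} groups $C\rtimes P$, where $P$ is a finite $p$-group
and $C$ is finite cyclic of order prime to $p$. The direct products
$C\times P$ form the class $\cale_p$ of \emph{$p$-elementary} groups. Put
\[
\calh=\bigcup_p\calh_p,\qquad \cale=\bigcup_p\cale_p,\qquad
\Eodd=\bigcup_{p\neq 2}\cale_p .
\]
The symbols $\FCY$, $\FIN$ and $\VCY$ stand for the finite cyclic, the finite
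and the virtually cyclic groups. For a class $\calf$ of finite groups, $\calf'$
consists of $\calf$ together with all extensions $1\to\bbZ\to V\to F\to 1$ with
$F\in\calf$. If $\calf$ is closed under subgroups, so is $\calf'$.

Let $R$ be an associative ring with unit, and let $E_\calf G$ be the classifying
space of a family $\calf$ of subgroups of $G$. The \emph{Isomorphism Conjecture}
for $(G,\calf)$ asserts the bijectivity of the \emph{assembly map}
\[
H_n^G(E_\calf G;\bfK_R)\to H_n^G(\pt;\bfK_R)=K_n(RG).
\]
The \emph{Fibered Isomorphism Conjecture} asserts the same for
$(\Gamma,\phi^*\calf)$ and every homomorphism $\phi\colon\Gamma\to G$, where
$\phi^*\calf=\{V\subseteq\Gamma\mid\phi(V)\in\calf\}$. Either conjecture can be
restricted to a range $n\le N$. For $\calf\subseteq\VCY$, the assembly map for
$\phi^*\calf$ is the \emph{relative assembly map}
\begin{equation}\label{eq:relative}
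H_n^\Gamma(E_{\phi^*\calf}\Gamma;\bfK_R)\to
H_n^\Gamma(E_{\phi^*\VCY}\Gamma;\bfK_R)
\end{equation}
followed by the assembly map for $\phi^*\VCY$. For a subring
$\Lambda\subseteq\bbQ$, a \emph{$\Lambda$-isomorphism} is a map which becomes
bijective under $\Lambda\otimes_\bbZ-$.

\begin{theorem}[Induction for algebraic $K$-theory]\label{thm:K}
Let $G$ be a group. The map \eqref{eq:relative} is a $\Lambda$-isomorphism for
all $n\in\bbZ$ in each of the following cases.
\begin{enumerate}
\item $\calf=\calh'$, $\Lambda=\bbZ$, and $\phi$ and $R$ are arbitrary;
\item $\calf=\calh_p'$, $\Lambda=\bbZ_{(p)}$, and $\phi$ and $R$ are arbitrary;
\item $\calf=\calh$, $\Lambda=\bbZ$, $\phi=\id_G$, and $R$ is regular with
$\bbQ\subseteq R$;
\item $\calf=\calh_p$, $\Lambda=\bbZ_{(p)}$, $\phi=\id_G$, and $R$ is regular
with $\bbQ\subseteq R$.
\end{enumerate}
For a regular $\bbC$-algebra $R$ one may take $\calf=\cale$ in \textup{(c)} and
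$\calf=\cale_p$ in \textup{(d)}.

Hence, after applying $\Lambda\otimes_\bbZ-$, the Isomorphism Conjectures for
$(G,\calf)$ and $(G,\VCY)$ are equivalent, in all degrees or in any range
$\le N$. In \textup{(a)} and \textup{(b)} so are the Fibered Isomorphism
Conjectures.
\end{theorem}

\begin{remark}[Complex coefficients]
The hypothesis $\bbC\subseteq R$ of \cite{BL07} has to be read as a central
inclusion, as we have done. Indeed, let $R=M_2(\bbR)$ and let $G$ be dihedral of
order $10$. In a real representation induced from a proper subgroup, the two
irreducible representations of dimension $2$ have multiplicities of equal
parity. So the assembly map for $\cale$ is not onto in degree $0$.
\end{remark}

The proof runs as follows. For a finite group $F$ we find a finite $F$-set $S$
with isotropy in $\calh_p$ on which every element of $F$ has $1$ modulo $p$
fixed points. An identity between four lattices shows that $\bbZ S$ is then a
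$p$-local unit in the Swan ring. It follows that $H_*(X)$ is $p$-locally a
natural retract of $H_*(X\times S)$. After taking the product with $S$, the map
$E_{\calh_p}F\to\pt$ is an equivariant homotopy equivalence.

Beyond the formal properties of $K$-theory and equivariant homology, assertions
(a) and (b) use Quillen's additivity theorem, Sylow's theorem and the fact that
characters determine representations. For (c) and (d) we quote, as \cite{BL07}
does, the passage from $\VCY$ to $\FIN$ for regular rings. That passage concerns
the vanishing of Nil-groups and is independent of induction theory.

The two companion results of \cite{BL07} are the following.

\begin{theorem}[Induction for algebraic $L$-theory]\label{thm:L}
Let $R$ be a ring with involution, and replace $\bfK_R$ by
$\bfL_R^{\langle-\infty\rangle}$ in \eqref{eq:relative}. For all $\phi$ and $n$
the resulting map is
\begin{enumerate}
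\item an isomorphism if $\calf=(\calh_2\cup\Eodd)'$;
\item a $\bbZ[1/2]$-isomorphism if $\calf=\Eodd$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Induction for topological $K$-theory]\label{thm:top}
For every group $G$ the map $K^G_*(E_{\FCY}G)\to K^G_*(E_{\FIN}G)$ is an
isomorphism, and likewise for $KO^G_*$.
\end{theorem}

Theorem~\ref{thm:L} follows from the same retraction, but there we quote Dress's
theorem on the equivariant Witt group. The complex case of
Theorem~\ref{thm:top} is due to Matthey and Mislin \cite{MM}. A short proof of
both cases by Euler classes is already available \cite[Section~5]{MNN}, and we
include it only for completeness.

\begin{remark}[Earlier proofs]
In \cite{BL07} the Swan groups of groupoids are made into a Green functor which
acts on a $K$-theory Mackey functor. The theorems of Swan, Brauer and Dress then
compute $\operatorname{Tor}$-groups over the orbit category, and these feed an
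Atiyah-Hirzebruch spectral sequence. Lenhardt \cite[Section~10.1]{Len} obtains
the reduction to $\calh'$ from the Farrell-Hsiang method \cite{BL12}, which
combines Swan's theorem with a transfer on a controlled obstruction category;
see also \cite{Wang}. A third approach to such statements uses genuine
equivariant spectra \cite{MNN,CMNN}, again with Swan's theorem as input. Quinn
\cite[Section~2.5]{Quinn} points out that the identity of the $K$-theory
spectrum is a linear combination of transfers followed by inclusions. He goes on
to reduce the family further by controlled methods, which we do not discuss.

Our transfer is an uncontrolled form of the one in \cite[Section~6]{BL12}, and
the retraction is a spectrum-level form of Dress's $S$-projectivity.
Lemma~\ref{lem:nil} is a weak form of a theorem of Swan \cite{Swan60,Swan63},
proved here without torsion modules or modular characters. The counting in
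Lemma~\ref{lem:hyper} goes back to Solomon \cite{Sol} and Banaschewski
\cite{Ban}, and that in Lemma~\ref{lem:elem} is taken from the usual proof of
Brauer's theorem \cite[Chapter~10]{Serre}. What we add is the lattice proof of
Lemma~\ref{lem:nil} and the observation that one unit and one matrix formula
suffice.
\end{remark}

The sections are\\[2mm]
\begin{tabular}{ll}
\ref{sec:trans}. & Assembly Maps and Transitivity\\
\ref{sec:criterion}. & A Criterion for Induction\\
\ref{sec:units}. & Units in the Swan Ring\\
\ref{sec:K}. & Proof of the Theorem for Algebraic $K$-Theory\\
\ref{sec:L}. & Proof of the Theorem for Algebraic $L$-Theory\\
\ref{sec:top}. & Proof of the Theorem for Topological $K$-Theory
\end{tabular}

\section{Assembly Maps and Transitivity}\label{sec:trans}

We recall the homology theory of Davis and L\"uck \cite{DL} in terms of
matrices. For a $\Gamma$-set $T$, let $\cala(T)$ be the additive category whose
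objects are the finite sequences in $T$. A morphism $(t_j)_j\to(t'_i)_i$ is a
matrix $(a_{ij})$ over $R\Gamma$ in which $a_{ij}$ is supported on
$\{\gamma\in\Gamma\mid\gamma t_j=t_i'\}$. Composition is matrix multiplication.
A $\Gamma$-map $T\to T'$ induces a functor which leaves the matrices unchanged.
Let $\bfK_R(T)$ be the non-connective $K$-theory spectrum of $\cala(T)$.

The category $\cala(\Gamma/H)$ is equivalent to its full subcategory on the
sequences $(eH,\dots,eH)$, which is the category of matrices over $RH$. Thus
$\pi_n\bfK_R(\Gamma/H)=K_n(RH)$. There are no non-zero morphisms between
different orbits, and $K$-theory commutes with finite products and filtered
colimits. So the inclusions of the orbits $T_i$ of $T$ give a weak equivalence
\begin{equation}\label{eq:wedge}
\textstyle\bigvee_i\bfK_R(T_i)\xrightarrow{\simeq}\bfK_R(T).
\end{equation}

By definition, $H^\Gamma_*(X)=H^\Gamma_*(X;\bfK_R)$ is the homotopy of
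$X^?_+\wedge_{\Or(\Gamma)}\bfK_R(\Gamma/?)$. This construction commutes with
geometric realization, and for a $\Gamma$-set it is the wedge in
\eqref{eq:wedge}. For a simplicial $\Gamma$-set $X$ we therefore have, naturally
in $X$,
\begin{equation}\label{eq:simplicial}
H_n^\Gamma(X)\cong\pi_n\hocolim_{[q]\in\Delta^{\mathrm{op}}}\bfK_R(X_q).
\end{equation}
The space $E_\calf\Gamma$ has the simplicial model $[q]\mapsto U^{q+1}$ with
$U=\coprod_{H\in\calf}\Gamma/H$, since the $H$-fixed set of this model is
contractible for $H\in\calf$ and empty otherwise.

The next lemma is standard \cite[Theorem~A.10]{FJ}, \cite[Theorem~2.9]{LR}. Its
proof works for every equivariant homology theory.

\begin{lemma}[Transitivity]\label{lem:trans}
Let $\calf\subseteq\calg$ be families of subgroups of $\Gamma$. Suppose that
$H^V_*(E_{\calf\cap V}V)\to H^V_*(\pt)$ is a $\Lambda$-isomorphism for each
$V\in\calg$, where $\calf\cap V=\{H\in\calf\mid H\subseteq V\}$. Then so is
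$H^\Gamma_*(E_\calf\Gamma)\to H^\Gamma_*(E_\calg\Gamma)$.
\end{lemma}

\begin{proof}
The projection gives a transformation
$H^\Gamma_*(E_\calf\Gamma\times Y)\to H^\Gamma_*(Y)$ of $\Gamma$-homology
theories in $Y$. For $Y=\Gamma/V$ the induction isomorphism identifies it with
the map in the hypothesis. By induction over skeleta and passage to the colimit,
it is a $\Lambda$-isomorphism for $Y=E_\calg\Gamma$. Finally,
$E_\calf\Gamma\times E_\calg\Gamma$ is a model for $E_\calf\Gamma$.
\end{proof}

\section{A Criterion for Induction}\label{sec:criterion}

Fix a homomorphism $\psi\colon\Gamma\to F$ to a finite group, and let $\Gamma$
act through $\psi$ on $F$-sets and $F$-modules. Let $k$ be $\bbZ$ or $\bbC$, and
let $R$ be a $k$-algebra.

A \emph{lattice} is a $kF$-module which is finitely generated free over $k$. The
\emph{Swan ring} $\Sw_k(F)$ is the Grothendieck group of lattices with respect
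to short exact sequences. It is a commutative ring under $\otimes_k$.

For a subgroup $H\subseteq\Gamma$ and a lattice $M$, the functor $M\otimes_k-$
with the diagonal action preserves finitely generated projective $RH$-modules.
A short exact sequence of lattices gives a short exact sequence of such
functors. By the additivity theorem \cite[\S3]{Quillen}, these functors make
$K_n(RH)$ a module over $\Sw_k(F)$. This includes $n<0$, because $K_n(RH)$ is
then a natural summand of $K_0(R[\bbZ^{-n}]H)$.

\begin{definition}[Graded lattice]
A lattice $M$ is \emph{graded} by a finite $F$-set $S$ if it comes with a
decomposition $M=\bigoplus_{s\in S}M_s$ over $k$ such that $gM_s=M_{gs}$.
\end{definition}

For instance, $kS$ is graded by $S$, and a lattice induced from $H\subseteq F$
is graded by $F/H$. Direct sums are graded by disjoint unions, and tensor
products by cartesian products.

\begin{theorem}[Criterion for induction]\label{thm:criterion}
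Let $\calf$ be a family of subgroups of $\Gamma$, and let $S$ be a finite
$F$-set with $\psi^{-1}(F_s)\in\calf$ for every isotropy group $F_s$. Suppose
that some $S$-graded lattice $M$ represents a unit of
$\Lambda\otimes_\bbZ\Sw_k(F)$. Then
$H^\Gamma_*(E_\calf\Gamma)\to H^\Gamma_*(\pt)$ is a $\Lambda$-isomorphism.
\end{theorem}

\begin{proof}
Choose a $k$-basis $e_1,\dots,e_d$ of $M$ with $e_\nu\in M_{s_\nu}$, and let
$\rho(\gamma)\in GL_d(k)$ be the matrix of $\gamma\in\Gamma$. As $k$ is central,
$r\gamma\mapsto r\gamma\cdot\rho(\gamma)$ defines a ring homomorphism from
$R\Gamma$ to the $(d\times d)$-matrices over $R\Gamma$. For a $\Gamma$-set $T$
define an additive functor
\[
\tr\colon\cala(T)\to\cala(T\times S).
\]
In an object, replace each term $t$ by $(t,s_1),\dots,(t,s_d)$. In a morphism,
apply the ring homomorphism to each entry. The support condition is preserved,
since $\rho(\gamma)_{\mu\nu}\ne0$ implies $\gamma s_\nu=s_\mu$. This functor is
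strictly natural in $T$. By \eqref{eq:simplicial} it induces natural maps
$\tr\colon H^\Gamma_*(X)\to H^\Gamma_*(X\times S)$ for simplicial $\Gamma$-sets
$X$.

Let $\pr\colon T\times S\to T$ be the projection. For $T=\Gamma/H$, the functor
$\pr\circ\tr$ preserves the subcategory of matrices over $RH$. There it is the
functor $M\otimes_k-$, written in the basis $e_\nu\otimes1$ of $M\otimes_kRH$.
So it acts on $K_n(RH)$ as multiplication by $[M]$, which is a
$\Lambda$-isomorphism. By \eqref{eq:wedge}, $\pr\circ\tr$ is a
$\Lambda$-isomorphism on $\pi_*\bfK_R(T)$ for every $T$. Localization commutes
with homotopy colimits, so by \eqref{eq:simplicial} the same holds on
$H^\Gamma_*(X)$ for every $X$.

Now put $E=E_\calf\Gamma$ and consider the commutative diagram
\[
\begin{CD}
H^\Gamma_*(E) @>{\tr}>> H^\Gamma_*(E\times S) @>{\pr}>> H^\Gamma_*(E)\\
@V{\alpha}VV @VV{\cong}V @VV{\alpha}V\\
H^\Gamma_*(\pt) @>{\tr}>> H^\Gamma_*(S) @>{\pr}>> H^\Gamma_*(\pt).
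\end{CD}
\]
If $S^H\neq\emptyset$, then $H\in\calf$ and $E^H$ is contractible. Hence
$E\times S\to S$ is a $\Gamma$-homotopy equivalence, and the middle vertical
arrow is bijective. Apply $\Lambda\otimes_\bbZ-$. Both horizontal composites
become bijective. The left square then shows that $\alpha$ is injective, and the
right square that it is surjective.
\end{proof}

\section{Units in the Swan Ring}\label{sec:units}

In this section $F$ is a finite group and $p$ is a prime. We construct the
lattices to which Theorem~\ref{thm:criterion} will be applied.

\begin{lemma}\label{lem:nil}
An element of $\Sw_\bbZ(F)$ whose character vanishes is nilpotent.
\end{lemma}

\begin{proof}
First let $\ell B\subseteq A\subseteq B$ be lattices, where $\ell$ is a prime.
We claim that $([B]-[A])^2=0$. Inside $B\otimes B$, let $\Sigma$ be the sum and
$I$ the intersection of $A\otimes B$ and $B\otimes A$. Then
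\begin{equation}\label{eq:four}
(A\otimes A)+\ell(B\otimes B)=I,\qquad
(A\otimes A)\cap\ell(B\otimes B)=\ell\Sigma.
\end{equation}
To see this, take a $\bbZ$-basis $(b_i)$ of $B$ such that
$(\ell^{\epsilon_i}b_i)$ is a basis of $A$, with $\epsilon_i\in\{0,1\}$. In the
coordinate $b_i\otimes b_j$ the two equations read
\[
\min(\epsilon_i+\epsilon_j,1)=\max(\epsilon_i,\epsilon_j),\qquad
\max(\epsilon_i+\epsilon_j,1)=1+\min(\epsilon_i,\epsilon_j),
\]
and these are true. For sublattices $X,Y$ of a lattice, the exact sequence
$0\to X\cap Y\to X\oplus Y\to X+Y\to0$ gives $[X]+[Y]=[X+Y]+[X\cap Y]$. A
lattice is isomorphic to its multiple by $\ell$. So \eqref{eq:four} yields
\[
2[A][B]=[\Sigma]+[I]=[A]^2+[B]^2,
\]
which is the claim.

An arbitrary element with character zero has the form $[B]-[A]$ with
$\bbQ\otimes A\cong\bbQ\otimes B$. We may assume
$\ell_1\cdots\ell_rB\subseteq A\subseteq B$ for some primes $\ell_i$. The
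lattices $B_i=A+\ell_1\cdots\ell_iB$ run from $B_0=B$ to $B_r=A$ and satisfy
$\ell_iB_{i-1}\subseteq B_i\subseteq B_{i-1}$. Thus $[B]-[A]$ is a sum of
elements of square zero in a commutative ring.
\end{proof}

\begin{lemma}\label{lem:hyper}
There is a finite $F$-set $S$ with isotropy in $\calh_p$ such that $[\bbZ S]$ is
a unit of $\bbZ_{(p)}\otimes_\bbZ\Sw_\bbZ(F)$.
\end{lemma}

\begin{proof}
Let $g\in F$. Write $g=cu$, where $c$ and $u$ are powers of $g$, the order of
$c$ is prime to $p$, and that of $u$ is a power of $p$. Let $D$ be the
normalizer of $C=\langle c\rangle$, let $P$ be a Sylow $p$-subgroup of $D$, and
put $H=CP\in\calh_p$. The elements of $H$ of order prime to $p$ are those of
$C$. So $c$ fixes a coset $xH$ exactly if $x\in D$, and
\[
|(F/H)^g|=|(D/H)^u|\equiv[D:H]\not\equiv0\pmod p.
\]
Define $f_g\colon F\to\bbF_p$ by $f_g(y)=|(F/H)^y|$. Then $f_g(g)\neq0$.

The functions $F\to\bbF_p$ which count fixed points on finite $F$-sets with
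isotropy in $\calh_p$ are closed under sums and products. Hence they include
\[
1-\prod_{g\in F}\bigl(1-f_g^{\,p-1}\bigr),
\]
which is a polynomial in the $f_g$ without constant term. This function is
identically $1$. So there is such a set $S$ with $|S^g|\equiv1\pmod p$ for all
$g$.

Put $w(t)=\prod_{g\in F}(|S^g|-t)\in\bbZ[t]$. The element $w([\bbZ S])$ has
character zero, so $w([\bbZ S])^m=0$ for some $m$ by Lemma~\ref{lem:nil}.
Therefore $[\bbZ S]$ divides the integer $w(0)^m$, which is prime to $p$.
\end{proof}

The following variant is needed only for the statement about $\bbC$-algebras.

\begin{lemma}\label{lem:elem}
There is a complex representation of $F$, graded by a finite $F$-set with
isotropy in $\cale_p$, whose class is a unit of
$\bbZ_{(p)}\otimes_\bbZ\Sw_\bbC(F)$.
\end{lemma}

\begin{proof}
Identify $\Sw_\bbC(F)$ with the ring of virtual characters. Let $\mathfrak p$ be
a prime ideal over $p$ in $\bbZ[e^{2\pi i/|F|}]$, with residue field of order
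$q$. Write $g=cu$ and $C=\langle c\rangle$ as before, but let $D$ be the
centralizer of $c$. With a Sylow $p$-subgroup $P$ of $D$ we now get
$H=C\times P\in\cale_p$. Sum over the irreducible characters $\lambda$ of
$C=H/P$. Orthogonality gives
\[
\sum_\lambda\overline{\lambda(c)}\,(\ind_H^F\lambda)(g)
=|C|\cdot|\{xH\mid x^{-1}gx\in cP\}|=|C|\cdot|(D/H)^u|,
\]
an integer prime to $p$. So one of these induced characters, say $\chi_g$,
satisfies $\chi_g(g)\notin\mathfrak p$.

Expand $1-\prod_g(1-\chi_g^{q-1})$ as a polynomial in the $\chi_g$, and replace
its coefficients by non-negative integers congruent to them modulo $p$. The
result is the character $\chi$ of a representation graded as required, and
$\chi(g)\equiv1\pmod{\mathfrak p}$ for all $g$. Galois conjugation permutes the
factors of $w(t)=\prod_g(\chi(g)-t)$, so $w\in\bbZ[t]$. Since $w(\chi)=0$, the
element $\chi$ divides the integer $w(0)\equiv1\pmod p$.
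\end{proof}

\section{Proof of the Theorem for Algebraic $K$-Theory}\label{sec:K}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
(a) and (b). Fix $p$, let $\calf$ be $\calh'$ or $\calh_p'$, and let
$V\in\phi^*\VCY$. Choose a normal subgroup $Z\subseteq\phi(V)$ of finite index
which is trivial or infinite cyclic, and let $\psi\colon V\to F=\phi(V)/Z$ be
the induced map. If $H\subseteq F$ lies in $\calh_p$, then $\phi(\psi^{-1}(H))$
maps onto $H$ with kernel $Z$, so $\psi^{-1}(H)\in\phi^*\calf$. By
Lemma~\ref{lem:hyper} and Theorem~\ref{thm:criterion}, the assembly map for
$(V,\phi^*\calf\cap V)$ is a $\bbZ_{(p)}$-isomorphism. By Lemma~\ref{lem:trans}
so is \eqref{eq:relative}. This proves (b). For $\calf=\calh'$ the conclusion
holds for every $p$, which proves (a).

(c) and (d). Apply the same argument to the finite subgroups $V\subseteq G$,
with $\psi=\id_V$. It shows that
\[
H^G_*(E_\calf G)\to H^G_*(E_{\FIN}G)
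\]
is a $\bbZ_{(p)}$-isomorphism for $\calf=\calh_p$ and an isomorphism for
$\calf=\calh$. If $R$ is a $\bbC$-algebra, Lemma~\ref{lem:elem} gives the same
for $\cale_p$ and $\cale$. It remains to compose with
$H^G_*(E_{\FIN}G)\to H^G_*(E_{\VCY}G)$. This map is an isomorphism for every
group $G$ if $R$ is regular and contains $\bbQ$ \cite[Proposition~2.14]{LR}.
\end{proof}

\section{Proof of the Theorem for Algebraic $L$-Theory}\label{sec:L}

All $L$-groups carry the decoration $\langle-\infty\rangle$. For a finite group
$F$, let $\GW(F)$ be the Witt group of unimodular $F$-invariant symmetric forms
on lattices over $\bbZ$, in which forms with an invariant Lagrangian are zero.
We quote three facts, all of which also underlie \cite[Section~5]{BL07}.

\begin{itemize}
\item[(L1)] For each homomorphism $H\to F$, the tensor product with forms
defines a bilinear pairing $\GW(F)\times L_n(RH)\to L_n(RH)$, under which the
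unit form $1$ acts as the identity \cite{Dress}, \cite[Section~5]{BL12}.
\item[(L2)] The element $1\in\GW(F)$ is a sum of classes induced from subgroups
in $\calh_2\cup\Eodd$. For some $m$, the element $2^m$ is a sum of classes
induced from subgroups in $\Eodd$ \cite{Dress}.
\item[(L3)] Let a group $V$ act on $\bbR$ through a surjection onto $\bbZ$ or
$D_\infty$, with the standard action. Then
$H^V_*(\bbR;\bfL_R)\to L_*(RV)$ is a $\bbZ[1/2]$-isomorphism. These are the
exact sequences of Ranicki \cite{Ran} and Cappell \cite{Cap}; compare
\cite[Proposition~2.18]{LR}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Give $\cala(T)$ the involution which fixes the objects and sends a matrix to its
conjugate transpose, where $\overline{r\gamma}=\bar r\gamma^{-1}$.
Section~\ref{sec:trans} applies equally to the $L$-theory spectra $\bfL_R(T)$ of
these categories.

Negatives in $\GW$ are represented by negated forms. So each of the two sums in
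(L2) is the class of a single form $(M,\beta)$, graded by a finite $F$-set $S$
with isotropy in the stated class and with mutually orthogonal summands $M_s$.
Let $\tr$ be the functor attached to $M$ in the proof of
Theorem~\ref{thm:criterion}. By orthogonality, block sums of the symmetric Gram
matrix $\beta$ are isomorphisms in $\cala(T\times S)$. The equation
$\rho(\gamma)^t\beta=\beta\rho(\gamma^{-1})$ gives $\tr(a)^*\beta=\beta\tr(a^*)$
for every morphism $a$. Hence $(\tr,\beta)$ is a functor of additive categories
with involution, strictly natural in $T$. By (L1), $\pr\circ\tr$ acts on each
$L_n(RH)$ as multiplication by $1$ or by $2^m$ respectively.

The rest of the proof of Theorem~\ref{thm:criterion} and the first paragraph of
Section~\ref{sec:K} now apply with $\Lambda=\bbZ$ or $\Lambda=\bbZ[1/2]$. This
gives (a). Taking only $V\in\phi^*\FIN$ and $Z=1$, it also shows that the
relative assembly map from $\phi^*\Eodd$ to $\phi^*\FIN$ is a
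$\bbZ[1/2]$-isomorphism.

If $\phi(V)$ is infinite virtually cyclic, it maps with finite kernel onto
$\bbZ$ or $D_\infty$, and $\bbR$ is a model for $E_{\phi^*\FIN\cap V}V$. By (L3)
and Lemma~\ref{lem:trans}, the relative assembly map from $\phi^*\FIN$ to
$\phi^*\VCY$ is a $\bbZ[1/2]$-isomorphism too. This gives (b).
\end{proof}

\section{Proof of the Theorem for Topological $K$-Theory}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:top}, following \cite{MNN}]
By Lemma~\ref{lem:trans} and induction on the order, it suffices to show that
the assembly map for the family of proper subgroups of a finite non-cyclic group
$F$ is bijective. Let $W$ be the sum of eight copies of the reduced real regular
representation. We have $W^H\neq0$ exactly for the proper subgroups $H$, so the
unit sphere in $W^{\oplus\infty}$ is a classifying space for this family. We
must therefore show
\[
\colim_m\widetilde{KO}{}^F_*(S^{mW})=0.
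\]
The representation $W$ has a quaternionic structure, hence a Spin structure, and
its dimension is divisible by $8$. Equivariant Bott periodicity \cite{Atiyah}
identifies each map of the direct system with multiplication by the Euler class
$e(W)\in RO(F)$. This class restricts to zero on every cyclic subgroup $C$,
since $W^C\ne0$. So its character vanishes and $e(W)=0$. The complex case is the
same, with the complex representation ring in place of $RO(F)$.
\end{proof}

\end{document}
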